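\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,hmargin=1.0in,vmargin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exx}{\mathrm{ex}^*}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The degenerate generalized Tur\'an problem in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ex(G(n,p),T,H)$ be the largest number of copies of $T$ in an $H$-free subgraph of $G(n,p)$. We study this random variable when $H$ is contained in a blow-up of $T$, a case that was left open by Samotij and Shikhelman.

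Our main result applies to every strictly $2$-balanced $H$ that contains a cycle and every $T$ with $m_2(T)<m_2(H)$. Let $D=n^{v_H-2}p^{e_H-1}$. For $3\le D\le n^\eps$, we show that the proportion of the copies of $T$ that can be kept is given, up to a power of $\log D$, by a deterministic supersaturation problem. In particular, it equals $D^{-\gamma+o(1)}$ for a constant $\gamma=\gamma(T,H)$. The same holds for hypergraphs. The flat middle range familiar from the case $T=K_2$ turns out to be absent whenever $T$ has smaller girth than $H$. For $2$-balanced $T$, arbitrary $H$, and $p\le n^{-1/m_2(T)-\eps}$, we give a second deterministic formula, which is accurate up to a power of $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

For graphs $G$, $T$, and $H$, let $\ex(G,T,H)$ be the largest number of copies of $T$ in an $H$-free subgraph of $G$. The systematic study of $\ex(n,T,H)=\ex(K_n,T,H)$ began with the work of Alon and Shikhelman~\cite{ASh}, who observed the following dichotomy. Call the pair $(T,H)$ \emph{degenerate} if $H$ is contained in a blow-up of $T$. Then $\ex(n,T,H)=O(n^{v_T-c})$ for some $c>0$ if the pair is degenerate, and $\ex(n,T,H)=\Theta(n^{v_T})$ otherwise.

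When $G$ is the random graph $G(n,p)$, the relevant parameter is the $2$-density $m_2(H)$, the maximum of $(e_F-1)/(v_F-2)$ over all $F\subseteq H$ with at least two edges. Conlon and Gowers~\cite{CG} and Schacht~\cite{Sc} transferred the Erd\H{o}s--Stone theorem to $G(n,p)$ for $p\gg n^{-1/m_2(H)}$. Their result was extended to counts of cliques by Alon, Kostochka, and Shikhelman~\cite{AKS}, and then as follows by Samotij and Shikhelman.

\begin{theorem}[\cite{SS}]\label{thm:SS}
If $T$ is $2$-balanced, $m_2(H)>m_2(T)$, and $p\gg n^{-1/m_2(H)}$, then with high probability (w.h.p.)
\[
\ex\big(G(n,p),T,H\big)=\big(\ex(n,T,H)+o(n^{v_T})\big)p^{e_T}.
\]
\end{theorem}

They also treated the case $m_2(H)\le m_2(T)$, where the answer is expressed through hypergraph Tur\'an problems. For a degenerate pair, however, Theorem~\ref{thm:SS} says only that the proportion of the copies of $T$ that can be kept tends to zero. The question of how $\ex(G(n,p),T,H)$ grows with $p$ in this case was left open in~\cite{SS}, where it was pointed out that even the order of magnitude of $\ex(n,T,H)$ is unknown in general.

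Previous work on degenerate pairs has concentrated on the case where $T$ is a single edge. Kohayakawa, Kreuter, and Steger~\cite{KKS} proved that $\ex(G(n,p),K_2,C_{2l})$ has a \emph{flat middle range}: it grows by only a power of $\log n$ while $p$ grows from $n^{-1/m_2(C_{2l})}$ by a power of $n$. Morris and Saxton~\cite{MS} obtained bounds for even cycles and complete bipartite graphs for all $p$, and McKinley and Spiro~\cite{McS} conjectured a general formula, which again features a flat range. Jiang and Longbrake~\cite{JL} derived upper bounds from supersaturation hypotheses. In the other direction, Nie and Spiro~\cite{NS}, building on work of Conlon, Lee, and Sidorenko~\cite{CLS}, gave a lower bound for hypergraphs in terms of the Sidorenko exponent. We are not aware of a general result for other $T$.

In this paper, we show that in a polynomial range above the threshold the degenerate problem can be transferred to a deterministic one, without knowing $\ex(n,T,H)$. The deterministic problem concerns supersaturation and does not involve $n$.

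\subsection{Notation and definitions}

Our main theorem holds for $r$-uniform hypergraphs ($r$-graphs) for every $r\ge2$, and we write $G(n,p)$ also for the binomial random $r$-graph. Let $m_r(H)$ be the maximum of $(e_F-1)/(v_F-r)$ over all $F\subseteq H$ with $e_F\ge2$, and let $m_r(H)=0$ if $e_H=1$. We call $H$ \emph{$r$-balanced} if $F=H$ attains the maximum, and \emph{strictly $r$-balanced} if no other $F$ does. We always assume that $T$ has an edge.

A \emph{kernel} is a symmetric function $W\colon V^r\to[0,1]$, where $V$ is a finite set. We write $\|W\|$ for the average of $W$, and
\[
t(F,W)=\E\prod_{e\in E(F)}W(\xi(e))
\]
for the density of $F$ in $W$, where $\xi\colon V(F)\to V$ is a uniformly random map.

\begin{definition}
Fix $T$ and $H$. A kernel $W$ is \emph{$\delta$-sparse} if
\[
t(H,W1_U)\le\delta\,\|W1_U\|\qquad\text{for every symmetric }U\subseteq V^r.
\]
We let $\varphi(\delta)=\varphi_{T,H}(\delta)$ be the supremum of $t(T,W)$ over all $\delta$-sparse kernels $W$.
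\end{definition}

Thus $\varphi(\delta)$ is the density of $T$ beyond which some subgraph must have more than $\delta$ copies of $H$ per edge, after normalization.

\subsection{Statement of the main theorem}

The parameter $D$ below is, up to a constant factor, the expected number of copies of $H$ that contain a given edge of $G(n,p)$.

\begin{theorem}\label{thm:main}
Let $H$ be a strictly $r$-balanced $r$-graph with at least three edges, and let $T$ be any $r$-graph with $m_r(T)<m_r(H)$. There are $\eps,c,C>0$ such that if $D=n^{v_H-r}p^{e_H-1}$ satisfies $3\le D\le n^\eps$, then w.h.p.
\[
c\,\varphi(1/D)\le\frac{\ex\big(G(n,p),T,H\big)}{n^{v_T}p^{e_T}}\le(\log D)^C\,\varphi(1/D).
\]
\end{theorem}

No balancedness is required of $T$. Neither the logarithmic factor nor the upper bound on $D$ can be omitted, already for $T=K_2$ and $H=C_4$; see~\cite{KKS,MS}. We shall prove that $\varphi$ behaves like a power of $\delta$, so the whole range is described by one exponent.

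\begin{corollary}\label{cor:main}
For $T$ and $H$ as in Theorem~\ref{thm:main}, the limit $\gamma=\gamma(T,H)=\lim_{\delta\to0}\log\varphi(\delta)/\log\delta$ exists. It is at most $e_T/(e_H-1)$, and it is positive exactly when $(T,H)$ is degenerate. If $1\ll D\le n^\eps$, then w.h.p.
\[
\ex\big(G(n,p),T,H\big)=n^{v_T}p^{e_T}D^{-\gamma+o(1)}.
\]
\end{corollary}

The quantity $p^{e_T}D^{-\gamma}$ is independent of $p$ precisely when $\gamma=e_T/(e_H-1)$. Hence this equality characterizes the pairs that have a flat middle range. For an $r$-partite $H$, the \emph{Sidorenko exponent} $s(H)$ is the least $s$ such that $t(H,W)\ge\|W\|^s$ for all kernels $W$.

\begin{proposition}\label{prop:examples}
Let $T$ and $H$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=(\roman*)]
\item If $T$ is a single edge and $H$ is $r$-partite, then $\gamma=1/(s(H)-1)$.
\item If $t(H,W)^{1/e_H}\ge\max\{t(T,W)^{1/e_T},\|W\|\}$ for all $W$, then $\varphi(\delta)=\delta^{e_T/(e_H-1)}$ for $\delta\le1$.
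\item If $r=2$ and $T$ has smaller girth than $H$, then $\gamma<e_T/(e_H-1)$.
\end{enumerate}
\end{proposition}

By (i), the construction of Nie and Spiro~\cite{NS} has the optimal exponent in our range. Part (ii) applies to $T=C_k$ and $H=C_{2l}$ for all $k>2l$, by the monotonicity of Schatten norms. In our range, $\ex(G(n,p),C_k,C_{2l})$ is therefore $n^{k/(2l-1)}$ up to a power of $\log n$.

Part (iii) shows that the flat range disappears when one counts cliques in place of edges in $K_{s,t}$-free subgraphs. It also beats the deletion method in the deterministic problem: for all pairs in (iii), taking $D=n^\eps$ gives $\ex(n,T,H)\ge n^{v_T-e_T/m_2(H)+\Omega(1)}$.

We complement Theorem~\ref{thm:main} with a simpler result for graphs, which is aimed at the case $m_2(H)<m_2(T)$. As in~\cite{SS}, a \emph{$T$-covering} of $H$ is a minimal collection of edge-disjoint copies of $T$ whose union contains $H$. Let $\exx(n,p,T,H)$ be the maximum of $q|\T|$ over all $0\le q\le p^{e_T}$ and all collections $\T$ of copies of $T$ in $K_n$ with the following property. There is a family $\C$ of subsets of $\T$, each of size at least two, such that every $T$-covering of $H$ inside $\T$ contains a member of $\C$, and $\sum_{S\in\C}q^{|S|}\le q|\T|$.

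\begin{theorem}\label{thm:second}
Let $T$ be a $2$-balanced graph with at least two edges, let $H$ be a graph without isolated vertices, and let $\eps>0$. If $p\le n^{-1/m_2(T)-\eps}$ and $\exx(n,p,T,H)\to\infty$, then w.h.p.
\[
\tfrac15\,\exx(n,p,T,H)\le\ex\big(G(n,p),T,H\big)\le(\log n)^4\,\exx(n,p,T,H).
\]
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{sec:outline} outlines the argument. Section~\ref{sec:tools} collects the tools, including the three lemmas about $G(n,p)$ on which Theorem~\ref{thm:main} rests. The results stated above are proved in Section~\ref{sec:proofs}. Section~\ref{sec:remarks} describes the cases that we do not resolve.

\section{Proof outline}\label{sec:outline}

For the lower bound in Theorem~\ref{thm:main}, we thin $G\sim G(n,p)$ according to a $(1/D)$-sparse kernel. Sparseness provides an ordering of the edges in which each edge comes first in few copies of $H$. We delete the first edge of every copy.

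For the upper bound, we replace an $H$-free subgraph $G_0\subseteq G$ by a dense model, a weight function $g\le p$ with about the same number of copies of $T$. We must then show that \emph{every} part of $g$ has few copies of $H$ per edge.

The difficulty is that the edges of a typical copy of $T$ may come from classes whose sizes differ by powers of $D$. A small class cannot be discarded, since it may meet all the copies of $T$. In the container method~\cite{BMS,ST}, the fingerprints needed for a large class can be larger than an entire small class. A union bound over these fingerprints then gives no control over the small class. This issue does not arise when $T$ is an edge, nor in Theorem~\ref{thm:second}.

Suppose that some part of $g$ has many copies of $H$ per edge. We use fingerprints just twice, each time to replace the sparse graph at one edge of $H$ by a dense weight function. Before the second use, we scale the first weight function down, so that its fingerprint is affordable. The result is a weighted count of copies of $H$, with two dense edges, that is much larger in $g$ than in $G_0$.

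No more fingerprints are needed at this point. The Cauchy--Schwarz inequality eliminates one dense edge $a$, and the other dense edge makes the diagonal terms negligible. What remains is a count of two copies of $H-a$ glued along $a$. This $r$-graph has smaller $r$-density than $H$, so $G_0$ and $g$ agree on it with polynomial accuracy, a contradiction.

The dense model argument goes back to~\cite{Gow,RTTV} and, for random sets, to~\cite{CG}; see~\cite{ABLM,Nen2} for recent treatments. Random fingerprints are used in~\cite{DHK,Nen1}. The drop in density caused by gluing along a deleted edge is exploited in~\cite{CDLM}. Tensor powers were combined with the deletion method in~\cite{CLS,NS}.

\section{Tools and preliminary results}\label{sec:tools}

\subsection{Standard inequalities and containers}

Besides the inequalities of Hoeffding and Bernstein, we use the following facts; see~\cite{BLM,JLR}. First, suppose that a random set contains its elements independently, and let $B_1,\dots,B_k$ be distinct sets. Let $\mu$ be the expected number of $B_i$ contained in the random set, and let $\Delta$ be the expected number of ordered pairs of distinct intersecting $B_i$ contained in it. By Janson's inequality, no $B_i$ is contained in it with probability at most $\exp(-\mu^2/(2\mu+2\Delta))$. Moreover, for $t\ge\mu$, at least $t$ pairwise disjoint $B_i$ are contained in it with probability at most $(e\mu/t)^t$.

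Second, the Efron--Stein inequality gives, for every function $f$ of $G\sim G(n,p)$,
\begin{equation}\label{eq:ES}
\Var f(G)\le p\sum_x\E\big(f(G+x)-f(G-x)\big)^2=\E\sum_{x\in G}\big(f(G)-f(G-x)\big)^2.
\end{equation}

The container lemma is needed only for Theorem~\ref{thm:second}. We state it with weights in place of multiple edges.

\begin{theorem}[\cite{BMS}]\label{thm:containers}
For every $k$ and $c>0$ there is a $C>1$ such that the following holds. Let $q\in(0,1)$ and give the $k$-subsets of a set $V$ nonnegative weights with sum at least $c|V|$. Suppose that for every nonempty $\sigma\subseteq V$, the sets containing $\sigma$ have total weight at most $q^{|\sigma|-1}$. Then there is a function $f$ such that every $I\subseteq V$ containing no set of positive weight has a subset $S$ with
\[
|S|\le Cq|V|,\qquad I\setminus S\subseteq f(S)\subseteq V,\qquad |f(S)|\le(1-1/C)|V|.
\]
\end{theorem}

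\subsection{Properties of densities}

From now on, except in Section~\ref{sec:second}, $T$ and $H$ are as in Theorem~\ref{thm:main}. Implicit constants depend only on them. Let $\alpha=1/m_r(H)$ and $\sigma(F)=v_F-\alpha e_F$, and call $F$ \emph{light} if $\sigma(F)>r-\alpha$. For $a\in E(H)$, let $H_a$ consist of two copies of $H$ with the edge $a$ deleted, glued along the vertices of $a$.

\begin{lemma}\label{lem:light}
Let $F$ have at least one edge and more than $r$ vertices. If $F\subsetneq H$, $F\subseteq T$, or $F\subseteq H_a$, then $F$ is light.
\end{lemma}

\begin{proof}
The claim is trivial if $e_F=1$, and the first two cases follow from our assumptions. In particular, $\sigma\ge r-\alpha$ for every subgraph of $H$ that has an edge.

Let $F\subseteq H_a$ have at least two edges, and let $F_1,F_2$ be its parts in the two copies of $H$. They share $i$ vertices of $a$, say. Since $\sigma(F_s)+r-i-\alpha=\sigma(F_s\cup a)\ge r-\alpha$, we have $\sigma(F_s)\ge i$ for $s=1,2$. Hence
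\[
\sigma(F)=\sigma(F_1)+\sigma(F_2)-i\ge\max\{\sigma(F_1),\sigma(F_2)\}.
\]
If some $F_s$ has two edges, then it is light and we are done. Otherwise, each has one edge. Then $F_1\cup a$ is light, since $e_H\ge3$. Thus $\sigma(F_1)>i$, and $\sigma(F)>\sigma(F_2)\ge r-\alpha$.
\end{proof}

Let $E$ be the set of all $r$-subsets of $[n]$, let $G\sim G(n,p)$, and let $M=n^rp$. Since $D\ge1$ means that $p\ge n^{-\alpha}$, there is a constant $\beta\in(0,1)$ such that every $F$ in Lemma~\ref{lem:light} satisfies
\begin{equation}\label{eq:light}
n^{v_F-r}p^{e_F-1}\ge n^\beta.
\end{equation}
Let $j$ be the largest size of an intersection of two edges of $H$. A matching with three or more edges is not strictly $r$-balanced, so $j\ge1$. Applying~\eqref{eq:light} to two such edges gives $M\ge n^{j+\beta}$. In particular, w.h.p.\ $|G|\le M$. We set
\[
\kappa=\frac{\beta}{100(e_T+e_H)},\qquad\eta=n^{-\kappa},\qquad\eps=\frac{\kappa}{10(e_T+6)},
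\]
so that $3\le D\le n^\eps$ implies
\begin{equation}\label{eq:small}
D^{e_T+6}\le\eta^{-1/10}.
\end{equation}

\subsection{Sparse kernels}

If $W$ is $\delta$-sparse and $0<c\le1$, then $cW$ is $c^{e_H-1}\delta$-sparse. Every kernel is $1$-sparse. Therefore, for $L\ge1$ and $0<\delta\le1$,
\begin{equation}\label{eq:scaling}
\varphi(L\delta)\le L^{e_T}\varphi(\delta)\qquad\text{and}\qquad\varphi(\delta)\ge\delta^{e_T/(e_H-1)}\ge\delta^{e_T}.
\end{equation}

\begin{lemma}\label{lem:clean}
For every kernel $W$ and $\delta>0$, there is a symmetric $U$ such that $W(1-1_U)$ is $\delta$-sparse and $\delta\|W1_U\|\le t(H,W1_U)$.
\end{lemma}

\begin{proof}
Let $U$ maximize $h(U)=t(H,W1_U)-\delta\|W1_U\|$. Then $h(U)\ge h(\emptyset)=0$. If $U'$ is disjoint from $U$, then $h(U\cup U')\ge h(U)+h(U')$, and so $h(U')\le0$.
\end{proof}

\begin{lemma}\label{lem:levels}
Let $W$ be $\delta$-sparse and let $C_0=2r!\,e_H$. There is a symmetric \emph{level function} $\lambda\colon V^r\to\{0,1,2,\dots\}$ with the following properties.
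\begin{enumerate}[label=(\roman*)]
\item $\|W1_{\lambda\ge i}\|\le2^{-i}$ for every $i$.
\item Let $a\in E(H)$ and $\xi\colon a\to V$, and put $i=\lambda(\xi(a))$. If $\xi$ is extended to $V(H)$ uniformly at random, then $\E\prod_{e\ne a}(W1_{\lambda\ge i})(\xi(e))\le C_0\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U_0=V^r$. Given $U_i$ and $v\in V^r$, let $d_i(v)$ be the sum of $\E\prod_{e\ne a}(W1_{U_i})(\xi(e))$ over all $a\in E(H)$ and all $r!$ ways of assigning the coordinates of $v$ to the vertices of $a$. Let $U_{i+1}=\{v\in U_i:d_i(v)>C_0\delta\}$. The average of $d_iW1_{U_i}$ is $r!\,e_H\,t(H,W1_{U_i})$, so sparseness gives $\|W1_{U_{i+1}}\|\le\|W1_{U_i}\|/2$. As $V$ is finite, $W1_{U_i}$ eventually vanishes, and then $U_{i+1}$ is empty. Put $\lambda=i$ on $U_i\setminus U_{i+1}$.
\end{proof}

\subsection{Dense models}

For $w\colon E\to\mathbb R$ and $U\subseteq E$, write $w(U)=\sum_{x\in U}w(x)$. Given an $r$-graph $J$ and a tuple $\mathbf w=(w_e)_{e\in E(J)}$ of such functions, put
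\[
N_J(\mathbf w)=\sum_\iota\prod_ew_e(\iota e)\qquad\text{and}\qquad N_J^b(\mathbf w;x)=\sum_{\iota:\,\iota b=x}\ \prod_{e\ne b}w_e(\iota e),
\]
where $\iota$ ranges over the injections $V(J)\to[n]$, $b\in E(J)$, and $x\in E$. We write $w$ for the tuple all of whose entries equal $w$. If all the weights lie in $[0,p]$, then $N_H^b(\mathbf w;x)\le r!\,D$.

Let $R=\lceil\eta^{-3}\rceil$. By Hoeffding's inequality, every convex combination of uniformly bounded functions on $E$ is within $\eta$, at every point, of an average of $R$ of them.

\begin{lemma}\label{lem:sets}
There is a family $\U_0$ of subsets of $E$, with $E\in\U_0$ and $\log|\U_0|=O(Rn^j)$, such that the following holds. Let $d$ be a sum of at most $e_H$ functions $N_H^b(\mathbf w;\cdot)$ with weights in $[0,p]$, and let $h\ge1$. Then $\{d\ge h\}\subseteq U\subseteq\{d\ge h/2\}$ for some $U\in\U_0$.
\end{lemma}

\begin{proof}
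Consider the sets $Q\subseteq[n]^r$ that are intersections of sets depending on at most $j$ coordinates each. There are $\exp(O(n^j))$ of them. Let $c_Q(x)$ be the proportion of the orderings of $x$ that lie in $Q$. Let $\U_0$ consist of the superlevel sets of all averages of $R$ functions $c_Q$.

Once the images of the vertices outside $b$ are fixed, each factor $w_e(\iota e)/p$ with $e\ne b$ takes values in $[0,1]$ and depends on the images of at most $j$ vertices of $b$. The same is true of the conditions that these images avoid the fixed ones. Writing each factor as an average of indicator functions, we see that $d/(r!\,e_HD)$ is a convex combination of the $c_Q$. Approximating it by an average of $R$ of them changes $d$ by $O(\eta D)<1/4$. The set where the approximation to $d$ is at least $3h/4$ is as required.
\end{proof}

Let $\U$ be the family of intersections of two members of $\U_0$. Then $\U_0\subseteq\U$ and $\log|\U|\le\eta^6M$. Put $\nu=1_G+p$.

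\begin{lemma}\label{lem:model}
W.h.p.\ every $G_0\subseteq G$ has a \emph{model}, that is, a function $g\colon E\to[0,p]$ with the following properties for all $U\in\U$.
\begin{enumerate}[label=(\roman*)]
\item $|G_0\cap U|=g(U)+O(\eta M)$.
\item Let $J$ be $T$ or one of the $H_a$, and let $b\in E(J)$. If $w_b=(1_{G_0}-g)1_U$ and $|w_e|\le\nu$ for all $e\ne b$, then $|N_J(\mathbf w)|=O(\eta n^{v_J}p^{e_J})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $J$ and $b$, and let $Q=r!\,n^{v_J-r}p^{e_J-1}$ and $\Phi(x)=N_J^b(\nu;x)/Q$. Consider the pairs of injections that map $b$ to $x$ and whose images have another edge in common. For each pair, take the product of $\nu$ over the edges other than $x$ in the union of the images. Let $\Psi(x)$ be the sum of these products, divided by $Q^2$.

The pairs whose images intersect in a copy of $F\subseteq J$ contribute $O(n^{r-v_F}p^{1-e_F})$ to $\E\Psi(x)$. Thus $\E\Psi(x)=O(n^{-\beta})$ by~\eqref{eq:light}. Moreover, $\E\Phi(x)\le2^{e_J}$ and $\Var\,\Phi(x)=O(\E\Psi(x))$. Both $\Phi(x)$ and $\Psi(x)$ are independent of $\nu(x)$, so by Markov's inequality, w.h.p.
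\begin{equation}\label{eq:typical}
\sum_x\nu(x)\Big(\big(\Phi(x)-2^{e_J}\big)_++\sqrt{\Psi(x)}\Big)\le n^{-\beta/3}M\qquad\text{and}\qquad\nu(E)\le2M.
\end{equation}

Assume~\eqref{eq:typical}, let $|w_e|\le\nu$ for $e\ne b$, and put $\phi=N_J^b(\mathbf w;\cdot)/Q$ and $\theta=\eta^7$. Independently for all $e\ne b$ and $y\in E$, let $w'_e(y)=2\operatorname{sgn}(w_e(y))/\theta$ with probability $\theta|w_e(y)|/2$, and let $w'_e(y)=0$ otherwise. The function $\phi'=N_J^b(\mathbf w';\cdot)/Q$ satisfies $\E\phi'(x)=\phi(x)$ and $\Var\,\phi'(x)=O(\theta^{-e_J}\Psi(x))$. By~\eqref{eq:typical} and the choice of $\kappa$, there is an outcome in which $\mathbf w'$ has $O(\theta M)$ nonzero values and $\sum_x\nu(x)|\phi'(x)-\phi(x)|\le\eta M$. Let $\psi$ be $\phi'$ truncated to $[-2^{e_J},2^{e_J}]$. As $|\phi|\le\Phi$,
\begin{equation}\label{eq:approx}
\sum_x\nu(x)|\psi(x)-\phi(x)|\le2\eta M.
\end{equation}

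The function $\psi$ belongs to a family of size $\exp(O(\theta M\log n))$ that does not depend on $G$. Let $\cA$ consist of the functions $\pm1_U$ and $\pm\psi1_U$, for all $U\in\U$ and all $\psi$ in these families. Then $\log|\cA|=O(\eta^6M)$. For a fixed average $\chi$ of $R$ members of $\cA$, Bernstein's inequality gives $\langle1_G-p,\chi_+\rangle\le\eta M$ with probability $1-\exp(-\Omega(\eta^2M))$. There are $\exp(O(\eta^3M))$ such averages. Hence w.h.p.\ $\langle1_G-p,\chi_+\rangle\le O(\eta M)$ for every $\chi$ in the convex hull of $\cA$. For each such $\chi$ and each $G_0\subseteq G$,
\[
\langle1_{G_0},\chi\rangle\le\langle1_G,\chi_+\rangle\le\langle p1_{\chi>0},\chi\rangle+O(\eta M).
\]
By the minimax theorem, a single $g\colon E\to[0,p]$ satisfies $\langle1_{G_0}-g,\chi\rangle\le O(\eta M)$ for all $\chi\in\cA$. This gives (i). Since $|1_{G_0}-g|\le\nu$, it also gives (ii), by~\eqref{eq:approx}.
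\end{proof}

\subsection{Counting with two dense edges}

For distinct $a,a'\in E(H)$, let $N_H(z,z',w)$ be the count with weight $z$ on $a$, weight $z'$ on $a'$, and weight $w$ on all other edges. Similarly, $(z,w)$ denotes the tuple with $z$ on $a$ and $w$ elsewhere. The error term below is smaller than $M$ by a power of $n$, even when $D$ is bounded.

\begin{lemma}\label{lem:two}
W.h.p., for every $G_0\subseteq G$ with model $g$, every $U\in\U$, all distinct $a,a'\in E(H)$, and all $z,z'\colon E\to[0,p]$,
\[
N_H(z,z',1_{G_0\cap U})=N_H(z,z',g1_U)+O(\sqrt\eta\,DM).
\]
\end{lemma}

\begin{proof}
The difference of the two counts is a sum of $e_H-2$ terms $N_H(\mathbf w)$. In each of them $w_a=z$, $w_{a'}=z'$, one weight is $(1_{G_0}-g)1_U$, and the others lie between $0$ and $\nu$. For an injection $\xi\colon a\to[n]$, let $Y(\xi)$ be the sum of $\prod_{e\ne a}w_e(\iota e)$ over the injections $\iota$ that extend $\xi$. By the Cauchy--Schwarz inequality,
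\[
N_H(\mathbf w)^2\le n^rp^2\sum_\xi Y(\xi)^2.
\]
Expand the last sum over pairs $\iota,\iota'$. The pairs whose images share only $r$ vertices give a count of $H_a$. By Lemma~\ref{lem:model}, it is $O(\eta n^{2v_H-r}p^{2e_H-2})=O(\eta n^rD^2)$.

Every other pair contributes, in absolute value, at most $O(p^2)$ times the product of $\nu$ over the union of the two images of $E(H)\setminus\{a,a'\}$. This bound does not depend on $\mathbf w$. Let $F\subseteq H$ correspond, under $\iota$, to the common vertices, the edges common to these two images, and the edge $a$. Then $v_F>r$ and $a'\notin E(F)$, so $F$ is light. The expected sum of our bounds over all pairs with a given $F$ is
\[
O\big(n^{2v_H-v_F}p^{2e_H-1-e_F}\big)=O\big(n^rD^2\cdot n^{r-v_F}p^{1-e_F}\big)=O(n^{r-\beta}D^2).
\]
Thus w.h.p.\ these pairs contribute at most $\eta n^rD^2$, for all $\mathbf w$ simultaneously. It follows that $N_H(\mathbf w)^2=O(\eta D^2M^2)$.
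\end{proof}

\subsection{A sampling lemma}

Put $\ell=\log D$. The next lemma turns a subgraph of $G$ whose edges lie in few copies of $H$ into a dense set with the same property.

\begin{lemma}\label{lem:sampling}
For every $k\ge2$ there is a $D_0$ such that w.h.p.\ the following holds when $D\ge D_0$. Let $U\in\U$, and let $G_1\subseteq G\cap U$ have $m\ge D^{-e_T-5}M$ edges. Let $w_e=1_{G_1}$ for all $e\in E(H)$, with at most one exceptional edge $a$, for which $w_a=z\colon E\to[0,p]$ and $z(E)\le m$. Put $d(x)=\sum_bN_H^b(\mathbf w;x)$, where $b$ ranges over the non-exceptional edges. If $N_H(\mathbf w)\le\ell^km$, then at least $m/(1000p)$ elements $x\in U$ satisfy $d(x)\le\ell^{ke_H+1}$.
\end{lemma}

\begin{proof}
Take a red and a blue copy of $E$. An injection $\iota$ that maps a non-exceptional edge $b$ to $x$ defines an \emph{extension} of $x$. This is the set of the $e_H-1$ elements $\iota e$ with $e\ne b$, where $\iota e$ is blue if $e$ is exceptional and red otherwise. As $H$ has no isolated vertices, each extension of $x$ comes from at most $v_H!$ injections.

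Give red elements weight $1_G$ and blue elements weight $p$. Let $\Delta(x)$ be the sum, over all ordered pairs of distinct intersecting extensions of $x$, of the product of the weights in their union. For such a pair, the common vertices, the common elements, and $x$ form a copy of some $F\subsetneq H$ with $e_F\ge2$. So $\E\Delta(x)$ is a sum of terms $O(D^2n^{r-v_F}p^{1-e_F})=O(D^2n^{-\beta})$. Hence w.h.p.\ $|G|\le M$ and, for each choice of the exceptional edge, at most $n^{r-\beta/2}$ elements $x$ have $\Delta(x)>1$.

Fix such a $G$, and suppose that the conclusion fails for some $U$, $G_1$, and $z$. Let $\theta=\ell^{-k}$. Form a red set $S$ by keeping each edge of $G_1$ with probability $\theta$. Form a blue set $S'$ by keeping each $y\in E$ with probability $\theta z(y)$, or let $S'=\emptyset$ if there is no exceptional edge. Since $\theta z\le p$, we may generate $S'$ as a subset of an independent copy $G'$ of $G(n,p)$. Let $Z$ be the set of all $x\in U$ that have no extension in $S\cup S'$. We estimate three expectations, assuming that $D_0$ is large.

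First, $\E(|S|+|S'|)\le2\theta m$. Second, since $e_H\ge3$,
\[
\E|G_1\setminus Z|\le\theta^{e_H-1}\sum_{x\in G_1}d(x)\le\theta^2e_H\ell^km\le m/10.
\]
Third, if $d(x)>\ell^{ke_H+1}$, then the expected number of extensions of $x$ in $S\cup S'$ is at least $\ell^{k+1}/v_H!\ge4\ell^2$. If also $\Delta(x)\le1$, then Janson's inequality gives $\Pr(x\in Z)\le e^{-\ell^2}$. So the expected number of $x\in Z$ with $d(x)>\ell^{ke_H+1}$ is at most
\[
n^{r-\beta/2}+n^rD^{-\ell}\le m/(5000p).
\]
By Markov's inequality and the failure of the conclusion, with probability at least $2/5$,
\begin{equation}\label{eq:witness}
S\subseteq G,\quad S'\subseteq G',\quad|S|+|S'|\le10\theta m,\quad p|Z|\le m/500,\quad|G\cap Z|\ge m/2.
\end{equation}

It therefore suffices to show that, w.h.p.\ over $(G,G')$, no choice of $m\in[D^{-e_T-5}M,M]$, $U$, $S$, $S'$, and the exceptional edge satisfies~\eqref{eq:witness}. These data determine $Z$, and~\eqref{eq:witness} implies that $|G\cap(Z\setminus S)|\ge m/4$. So a fixed choice satisfies~\eqref{eq:witness} with probability at most $p^{|S|+|S'|}e^{-m/4}$. Since $\theta\le\ell^{-2}$ and $\log(M/m)=O(\ell)$,
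\[
\sum_{|S|+|S'|\le10\theta m}p^{|S|+|S'|}\le\Big(\frac{2eM}{10\theta m}\Big)^{10\theta m}\le e^{m/20}.
\]
Also $|\U|\le e^{m/20}$, by~\eqref{eq:small}. A union bound completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of the lower bound]
Let $W$ be a $(1/D)$-sparse kernel with $t(T,W)\ge\varphi(1/D)/2$, and let $\lambda$ be its level function. Choose $\xi\colon[n]\to V$ uniformly at random. Keep each $x\in G$ independently with probability $cW(\xi(x))$, where $c>0$ is a small constant. Then delete every edge that has the minimum level in some copy of $H$, ties included. The result is $H$-free.

Fix a copy of $T$ on $[n]$. Condition on the values of $\xi$ on its vertices and on its edges being kept. Consider the copies of $H$ that cause the deletion of a given edge $x$ of this copy. By Lemma~\ref{lem:levels}, the expected number of those that meet the copy of $T$ only in the vertices of $x$ is $O(c^{e_H-1})$. Any other meets it in some $F\subseteq T$ with $v_F>r$, and the expected number of these is $O(n^{v_H-v_F}p^{e_H-e_F})=O(Dn^{-\beta})$. So the copy of $T$ survives with probability at least $1/2$. Hence $X=\ex(G,T,H)$ satisfies
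\[
\E X=\Omega\big(\varphi(1/D)n^{v_T}p^{e_T}\big).
\]

Adding an edge $x$ increases $X$ by at most $\sum_bN_T^b(1_G;x)$. We saw in the proof of Lemma~\ref{lem:model} that $\E\Phi(x)^2=O(1)$, so~\eqref{eq:ES} gives $\Var X=O(n^{2v_T}p^{2e_T}/M)$. As $\varphi(1/D)\ge D^{-e_T}\gg M^{-1/2}$, Chebyshev's inequality finishes the proof.
\end{proof}

The upper bound rests on the following proposition.

\begin{proposition}\label{prop:key}
There are constants $C_1$ and $D_0$ such that, if $D_0\le D\le n^\eps$ and $L=\ell^{C_1}$, then w.h.p.\ the model $g$ of every $H$-free $G_0\subseteq G$ satisfies
\[
N_H(g1_U)\le L\,g(U)+D^{-e_T}M\qquad\text{for every }U\subseteq E.
\]
\end{proposition}

\begin{proof}
Let $k_1=2e_H+1$, $k_2=k_1e_H+1$, and $C_1=k_2+2$. Assume that $G$ satisfies Lemmas~\ref{lem:model} and~\ref{lem:two}, as well as Lemma~\ref{lem:sampling} for $k=2$ and $k=k_1$. Suppose that the inequality fails for some $G_0$. The implicit constants below do not depend on $D_0$, which we take to be large.

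\smallskip
\noindent\emph{Step 1. The first dense edge.}
Let $A$ maximize $N_H(g1_A)-Lg(A)$ among the subsets of the support of $g$. The maximum exceeds $D^{-e_T}M$ and $N_H(g1_A)\le r!\,Dg(A)$, so $g(A)\ge D^{-e_T-1}M/r!$. Removing $x$ from $A$ decreases $N_H(g1_A)$ by $g(x)\sum_bN_H^b(g1_A;x)$. By maximality, the last sum is at least $L$ for every $x\in A$. Lemma~\ref{lem:sets} now gives a set $U_1\in\U_0$ that contains $A$ and satisfies
\[
\sum_bN_H^b(g1_{U_1};x)\ge\sum_bN_H^b(g1_A;x)\ge L/2\qquad\text{for every }x\in U_1.
\]

Let $G_1=G_0\cap U_1$ and $m_1=|G_1|$. By Lemma~\ref{lem:model} and~\eqref{eq:small}, $m_1=(1+o(1))g(U_1)\ge D^{-e_T-2}M$. Since $N_H(1_{G_1})=0$, we may apply Lemma~\ref{lem:sampling} with $k=2$ and no exceptional edge. By the pigeonhole principle, there are $a\in E(H)$ and $Z_1\subseteq U_1$, with $|Z_1|=\lceil m_1/(1000e_Hp)\rceil$, such that
\begin{equation}\label{eq:first}
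N_H^a(g1_{U_1};x)\ge\frac L{2e_H}\quad\text{and}\quad N_H^a(1_{G_1};x)\le\ell^{k_1}\qquad\text{for every }x\in Z_1.
\end{equation}
Put $z_1=p1_{Z_1}$, so that $z_1(E)\le m_1$.

\smallskip
\noindent\emph{Step 2. Passing to the next scale.}
For $B\subseteq U_1$, let $f(B)=N_H(z_1,g1_B)$. Then $f(B)\le r!\,Dg(B)$, and~\eqref{eq:first} gives $f(U_1)=\Omega(Lm_1)$. In particular, $f(U_1)\ge r!\,g(U_1)$. Let $B$ maximize $f(B)/g(B)^{1/\ell}$ among the nonempty subsets of $U_1$ on which $g$ is positive. Comparing $B$ with $U_1$, we obtain $Dg(B)^{1-1/\ell}\ge g(U_1)^{1-1/\ell}$. Consequently,
\[
g(B)\ge D^{-2}g(U_1)\qquad\text{and}\qquad f(B)\ge D^{-2/\ell}f(U_1)=\Omega(Lm_1).
\]
For $x\in B$, maximality and Bernoulli's inequality yield
\[
f(B\setminus\{x\})\le f(B)\Big(1-\frac{g(x)}{g(B)}\Big)^{1/\ell}\le f(B)-g(x)h,\qquad\text{where }h=\frac{f(B)}{\ell g(B)}\ge1.
\]
That is, $\sum_{b\ne a}N_H^b(z_1,g1_B;x)\ge h$ on $B$. Intersecting $U_1$ with the set from Lemma~\ref{lem:sets}, we find $U_2\in\U$ such that $B\subseteq U_2\subseteq U_1$ and this sum is at least $h/2$ on $U_2$.

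Let $G_2=G_0\cap U_2$ and $m_2=|G_2|\le m_1$. Then $m_2=(1+o(1))g(U_2)\ge D^{-e_T-5}M$. We now scale the first dense edge down, setting $z=(m_2/m_1)z_1$. Since $m_2\ge g(B)/2$,
\begin{equation}\label{eq:second}
\sum_{b\ne a}N_H^b(z,g1_{U_2};x)\ge\frac{m_2}{m_1}\cdot\frac h2=\Omega(L/\ell)\qquad\text{for every }x\in U_2.
\end{equation}
On the other hand, $z(E)\le m_2$, and so~\eqref{eq:first} gives $N_H(z,1_{G_2})\le\ell^{k_1}m_2$.

\smallskip
\noindent\emph{Step 3. The second dense edge.}
Apply Lemma~\ref{lem:sampling} to $U_2$, $G_2$, and $z$, with $k=k_1$ and exceptional edge $a$. By~\eqref{eq:second} and the pigeonhole principle, there are $a'\ne a$ and $Z_2\subseteq U_2$, with $p|Z_2|=\Omega(m_2)$, such that
\[
N_H^{a'}(z,g1_{U_2};x)=\Omega(\ell^{k_2+1})\quad\text{and}\quad N_H^{a'}(z,1_{G_2};x)\le\ell^{k_2}\qquad\text{for every }x\in Z_2.
\]
With $z'=p1_{Z_2}$ and $D_0$ large, it follows that
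\[
N_H(z,z',g1_{U_2})-N_H(z,z',1_{G_2})\ge m_2\ge D^{-e_T-5}M.
\]
By~\eqref{eq:small}, this contradicts Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $G_0\subseteq G$ be $H$-free and let $g$ be its model. Regard $W=g/p$ as a kernel on $[n]$ that vanishes on tuples with repeated entries. Applying Lemma~\ref{lem:model} with $U=E$ to each edge of $T$ in turn gives
\begin{equation}\label{eq:T}
N_T(1_{G_0})\le\big(t(T,W)+O(\eta)\big)n^{v_T}p^{e_T}.
\end{equation}
If $3\le D\le D_0$, then~\eqref{eq:scaling} and~\eqref{eq:T} already give the bound for large $C$. Otherwise, let $\delta=L/D$. Since $\|W1_U\|=r!\,g(U)/M$, and non-injective maps contribute $O(1/n)$ to densities, Proposition~\ref{prop:key} implies that
\[
t(H,W1_U)\le\tfrac\delta2\|W1_U\|+2D^{-e_T-1}\qquad\text{for every }U.
\]
The set $U$ from Lemma~\ref{lem:clean} therefore satisfies $\|W1_U\|\le4D^{-e_T}$. By~\eqref{eq:scaling},
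\[
t(T,W)\le\varphi(L/D)+4e_TD^{-e_T}\le(L^{e_T}+4e_T)\,\varphi(1/D).
\]
Substituting this into~\eqref{eq:T}, and using $\eta\le\varphi(1/D)$, completes the proof.
\end{proof}

\subsection{Proofs of Corollary~\ref{cor:main} and Proposition~\ref{prop:examples}}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We first show that the limit exists. Let $\delta$ be small, and let $W$ be $\delta$-sparse with $t(T,W)\ge\varphi(\delta)/2$. By Lemma~\ref{lem:levels} and~\eqref{eq:scaling}, there is an $I=O(\log(1/\delta))$ such that the maps using a level of at least $I$ contribute at most half of $t(T,W)$. Hence there are levels $i_e$, for $e\in E(T)$, such that the kernels $W_e=W1_{\lambda=i_e}$ satisfy
\[
\tau:=\E\prod_{e\in E(T)}W_e(\xi(e))\ge\frac{\varphi(\delta)}{4I^{e_T}}.
\]
For $k\ge1$, define a kernel $W^{(k)}$ on $V^k\times V(T)$ as follows. If the second coordinates of an $r$-tuple form an edge $e$ of $T$, its value is the $k$th tensor power of $W_e$ evaluated at the first coordinates. Otherwise, its value is zero. Clearly, $t(T,W^{(k)})\ge v_T^{-v_T}\tau^k$.

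To bound $t(H,W^{(k)}1_U)$, condition on the second coordinates, which we may assume to form a homomorphism from $H$ to $T$. Choose an edge $a$ of $H$ whose image $e$ minimizes $i_e$. Drop the factor $1_U$ from all other edges, and apply Lemma~\ref{lem:levels} in each of the $k$ coordinates. Summing over the choices of $a$ gives
\[
t(H,W^{(k)}1_U)\le e_H(C_0\delta)^k\|W^{(k)}1_U\|.
\]
Thus $\varphi(e_H(C_0\delta)^k)\ge v_T^{-v_T}\tau^k$ for all $k$. As $\varphi$ is monotone,
\[
\limsup_{x\to0}\frac{\log\varphi(x)}{\log x}\le\frac{\log\tau}{\log(C_0\delta)}\le\frac{\log\varphi(\delta)}{\log\delta}+o(1)\qquad\text{as }\delta\to0.
\]
So the limit $\gamma$ exists, and $\gamma\le e_T/(e_H-1)$ by~\eqref{eq:scaling}.

If $(T,H)$ is not degenerate, then the indicator of $E(T)$ is a kernel with $t(H,W)=0<t(T,W)$, and so $\gamma=0$. If $H$ lies in the $s$-fold blow-up of $T$, then $v_T$ applications of H\"older's inequality, together with $W\le1$, give $t(H,W)\ge t(T,W)^{s^{v_T}}$. Hence $\gamma\ge s^{-v_T}$. The last assertion follows from Theorem~\ref{thm:main}.
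\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(i) A $\delta$-sparse kernel satisfies $\|W\|^{s(H)}\le\delta\|W\|$, so $\gamma\ge1/(s(H)-1)$. Conversely, let $1<s<s(H)$. Taking tensor powers, we find kernels with arbitrarily small $\rho=\|W\|>0$ and $t(H,W)\le\rho^s$. Lemma~\ref{lem:clean} gives $\varphi(2\rho^{s-1})\ge\rho/2$, and therefore $\gamma\le1/(s-1)$.

(ii) Let $W$ be $\delta$-sparse and $y=t(H,W)^{1/e_H}$. Then $y^{e_H}\le\delta\|W\|\le\delta y$, so $t(T,W)\le y^{e_T}\le\delta^{e_T/(e_H-1)}$. The reverse inequality is in~\eqref{eq:scaling}.

(iii) Let $g_T<g_H$ be the two girths, and let $\theta>0$ be a small constant. On $V=\{-1,1\}^k$, put
\[
W(u,v)=1_{\langle u,v\rangle\le2\theta k}\prod_{i=1}^k\frac{1+\theta u_iv_i}2.
\]
Map an edge $a$ of $H$ to $(u,v)$, where $W(u,v)>0$. Drop the indicators from the other edges and average their product over the remaining vertices. The $i$th coordinate contributes $2^{1-e_H}(1+A+Bu_iv_i)$. Here $A$ is the sum of $\theta^{|F|}$ over the nonempty edge sets $F\subseteq E(H)\setminus\{a\}$ with all degrees even, and $B$ is the same sum over the sets whose odd vertices are exactly the ends of $a$. So $A=O(\theta^{g_H})$ and $0\le B=O(\theta^{g_H-1})$. The product over $i$ is at most $2^{(1-e_H)k}\exp(Ak+B\langle u,v\rangle)$. Hence $W$ is $\delta$-sparse for
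\[
\delta=2^{(1-e_H)k}\exp\big(O(\theta^{g_H}k)\big).
\]

Without the indicators, the same expansion shows that the density of $T$ is at least $2^{-e_Tk}(1+\theta^{g_T})^k$. Weight the maps $V(T)\to V$ by their contributions to this density. The $k$ coordinates are then independent, and $u_iv_i$ has mean $\theta+O(\theta^2)$ on every edge of $T$. By the law of large numbers, the indicators cost a factor $1-o(1)$ as $k\to\infty$. For small $\theta$, we conclude that
\[
\gamma\le\frac{e_T\log2-\log(1+\theta^{g_T})}{(e_H-1)\log2-O(\theta^{g_H})}<\frac{e_T}{e_H-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}\label{sec:second}

Write $\exx=\exx(n,p,T,H)$. Let $Y$ be the largest size of a collection of edge-disjoint copies of $T$ in $G$ that contains no $T$-covering of $H$. The union of such a collection is $H$-free, so $Y\le\ex(G,T,H)$. As $T$ is $2$-balanced,
\begin{equation}\label{eq:overlap}
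n^{v_T-v_F}p^{e_T-e_F}\le n^{-\eps}\qquad\text{for every $F\subsetneq T$ with an edge.}
\end{equation}
Hence, for a large constant $k$, w.h.p.\ no $k$ copies of $T$ in $G$ form a sunflower whose kernel has an edge. By the sunflower lemma, every edge then lies in $O(1)$ copies of $T$. So w.h.p.\ $\ex(G,T,H)=O(Y)$, and it is enough to estimate $Y$.

\begin{proof}[Proof of the lower bound]
Let $q$, $\T$, and $\C$ attain $\exx$. We may assume that each member of $\C$ consists of edge-disjoint copies. Select each copy from $\T$ that appears in $G$ independently with probability $q/(2p^{e_T})$. In expectation, $q|\T|/2$ copies are selected, at most $q|\T|/4$ members of $\C$ are selected entirely, and, by~\eqref{eq:overlap}, $o(q|\T|)$ selected copies share an edge with another one. Thus $\E Y\ge(1/4-o(1))\exx$.

Deleting an edge decreases $Y$ by at most one, and there are at most $e_TY$ edges whose deletion decreases it. So $\Var\,Y\le e_T\E Y$ by~\eqref{eq:ES}, and w.h.p.\ $Y\ge\exx/5$.
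\end{proof}

\begin{proof}[Proof of the upper bound]
Let $I$ be a collection attaining $m=Y$. We may assume that $m\ge(\log n)^4$. Start with the set $V$ of all copies of $T$ in $K_n$, and repeat the following step, a form of the greedy argument of~\cite{MS}. All choices are made by a fixed rule that depends only on $V$ and $m$.

Let $q=m/((\log n)^3|V|)$. For each $k\le e_H$, weight the $T$-coverings of $H$ in $V$ that have $k$ members. Do so with maximum total weight, subject to the coverings that contain a nonempty set $\sigma$ having total weight at most $q^{|\sigma|-1}$. If the total weight is at least $2^{-e_H-2}|V|$ for some $k$, apply Theorem~\ref{thm:containers} to $I\cap V$ and replace $V$ by $f(S)$. Otherwise, stop.

There are $O(\log n)$ steps, each with a fingerprint of size $O(m/(\log n)^3)$. Thus $|I\cap V|\ge m/2$ throughout, and in particular $q<1$. For each $m$, there are $\exp(O(m/\log n))$ possible final sets $V$. If $p^{e_T}|V|\le m/20$, then $G$ contains $m/2$ edge-disjoint members of $V$ with probability at most $e^{-m/2}$. So w.h.p.\ the final set has $p^{e_T}|V|>m/20$, which gives $q\le p^{e_T}$.

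Call $\sigma$ \emph{tight} if its constraint holds with equality for some $k$ in the final step. By maximality, every $T$-covering of $H$ in $V$ contains a tight set. By double counting,
\[
\sum_{\sigma\text{ tight}}q^{|\sigma|-1}\le\sum_{k\le e_H}2^k\cdot2^{-e_H-2}|V|\le|V|/2.
\]
Let $\T$ be $V$ without the tight singletons, and let $\C$ consist of the tight subsets of $\T$. Then $|\T|\ge|V|/2$ and $\sum_{S\in\C}q^{|S|}\le q|\T|$. Hence $\exx\ge q|\T|\ge m/(2(\log n)^3)$, as required.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

We have shown that, in a polynomial range above the threshold, the degenerate generalized Tur\'an problem in $G(n,p)$ is governed by supersaturation. Our results do not determine $\ex(G(n,p),T,H)$ for all pairs and all $p$, and they suggest several questions.

\begin{itemize}[itemsep=4pt]
\item We know $\gamma(T,H)$ only in special cases. What is $\gamma(K_3,K_{4,4})$? By Proposition~\ref{prop:examples}, it is less than $1/5$. Is $\gamma(T,H)$ always rational?
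\item Strict balancedness of $H$ is used in Lemma~\ref{lem:light}, and through it in Lemmas~\ref{lem:two} and~\ref{lem:sampling}. Without it, the definition of $\varphi$ must also account for the densest proper subgraphs of $H$. We have also not treated the range $p\gg n^{-1/m_2(T)}$ when $m_2(H)\le m_2(T)$.
\item When $T$ is not $2$-balanced and $p\ll n^{-1/m_2(T)}$, classes of edges of very different sizes occur even for non-degenerate pairs. Lemma~\ref{lem:two} tolerates only a small polynomial ratio between these sizes. It would be very interesting to have a counting lemma that allows arbitrary ratios.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABLM} P. Allen, J. B\"ottcher, J. Lada, and D. Mergoni Cecchelli, \emph{A generalised transference principle}, arXiv:2608.17982.

\bibitem{AKS} N. Alon, A. Kostochka, and C. Shikhelman, \emph{Many cliques in $H$-free subgraphs of random graphs}, arXiv:1612.09143.

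\bibitem{ASh} N. Alon and C. Shikhelman, \emph{Many $T$ copies in $H$-free graphs}, J. Combin. Theory Ser. B \textbf{121} (2016), 146--172.

\bibitem{BMS} J. Balogh, R. Morris, and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{CDLM} D. Conlon, S. Das, J. Lee, and T. M\'esz\'aros, \emph{Ramsey games near the critical threshold}, Random Structures Algorithms \textbf{57} (2020).

\bibitem{CG} D. Conlon and W. T. Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. (2) \textbf{184} (2016), 367--454.

\bibitem{CLS} D. Conlon, J. Lee, and A. Sidorenko, \emph{Extremal numbers and Sidorenko's conjecture}, Int. Math. Res. Not. (2024).

\bibitem{DHK} B. DeMarco, A. Hamm, and J. Kahn, \emph{On the triangle space of a random graph}, arXiv:1207.6717.

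\bibitem{Gow} W. T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc. \textbf{42} (2010), 573--606.

\bibitem{JLR} S. Janson, T. \L uczak, and A. Ruci\'nski, \emph{Random graphs}, Wiley-Interscience, 2000.

\bibitem{JL} T. Jiang and S. Longbrake, \emph{Balanced supersaturation and Tur\'an numbers in random graphs}, Adv. Comb. (2024).

\bibitem{KKS} Y. Kohayakawa, B. Kreuter, and A. Steger, \emph{An extremal problem for random graphs and the number of graphs with large even-girth}, Combinatorica \textbf{18} (1998), 101--120.

\bibitem{McS} G. McKinley and S. Spiro, \emph{The random Tur\'an problem for theta graphs}, preprint, 2023.

\bibitem{MS} R. Morris and D. Saxton, \emph{The number of $C_{2\ell}$-free graphs}, Adv. Math. \textbf{298} (2016), 534--580.

\bibitem{Nen1} R. Nenadov, \emph{Probabilistic hypergraph containers}, Israel J. Math. (2024).

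\bibitem{Nen2} R. Nenadov, \emph{Simplified dense model theorem for random discrete structures}, arXiv:2610.39176.

\bibitem{NS} J. Nie and S. Spiro, \emph{Sidorenko hypergraphs and random Tur\'an numbers}, preprint, 2023.

\bibitem{RTTV} O. Reingold, L. Trevisan, M. Tulsiani, and S. Vadhan, \emph{Dense subsets of pseudorandom sets}, Proc. 49th IEEE FOCS (2008), 76--85.

\bibitem{SS} W. Samotij and C. Shikhelman, \emph{A generalized Tur\'an problem in random graphs}, arXiv:1806.06609.

\bibitem{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\bibitem{Sc} M. Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. (2) \textbf{184} (2016), 333--365.

\end{thebibliography}

\end{document}
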